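\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{citethm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CCa}{\widehat{\CC}}
\newcommand{\cT}{\mathcal T}
\newcommand{\co}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\phi}{\varphi}
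\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\modulus}{mod}

\begin{document}
\title[A short proof of the positive characterization]
  {A short proof of the positive characterization of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Why should an elastic graph be able to detect a rational map?
  Dylan Thurston proved that a branched self-cover of hyperbolic type
  is equivalent to a rational map exactly when some iterated preimage
  of an elastic spine maps back to the spine with embedding energy less
  than one. We give a short, direct proof. One direction is an area
  estimate. For the other, we use the graph map to build maps of bounded
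  energy from the pulled-back Riemann surfaces to the spine, and these
  keep the pull-back iteration in a compact part of Teichm\"uller
  space. The proof uses neither stretch factors, nor conformal embedding
  theorems, nor surgery, nor William Thurston's obstruction theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to give a simpler proof of D.~Thurston's
positive criterion for a branched self-cover to be rational
\cite{Thu20}. We work in the generality of the original, so the surface
may be disconnected and the marked set may be larger than the
post-critical set.

\begin{definition}
  Let $\Sigma$ be a closed oriented surface and $P\subset\Sigma$ a finite
  set. A \emph{branched self-cover} of $(\Sigma,P)$ is an
  orientation-preserving branched covering $f\co\Sigma\to\Sigma$ of
  constant degree at least~$2$ that permutes the components of~$\Sigma$,
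  such that $P$ contains $f(P)$ and all critical values. It has
  \emph{hyperbolic type} if $P$ meets every component and every cycle
  in~$P$ passes through a critical point. It is \emph{equivalent to a
  rational map} if $f\circ h$ is holomorphic for some complex structure
  on~$\Sigma$ and some homeomorphism $h$ isotopic to the identity
  rel~$P$.
\end{definition}

If $f$ has hyperbolic type, some iterate maps each component to itself
with branching, so all components are spheres by the Riemann--Hurwitz
formula.

The criterion is stated in terms of graphs. An \emph{elastic graph} is a
finite graph in which each edge~$e$ is an interval of a given length
$\alpha(e)>0$. For a piecewise-linear (PL) map $\psi\co H\to G$ of elastic
graphs, put
\begin{equation}\label{eq:emb}
  \Fill_\psi(y)\coloneqq\sum_{x\in\psi^{-1}(y)}\abs{\psi'(x)},
  \qquad
  \Emb(\psi)\coloneqq\esssup_{y\in G}\Fill_\psi(y).
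\end{equation}
The \emph{embedding energy} $\Emb[\psi]$ of a homotopy class is the infimum
of $\Emb$ over its PL members. An \emph{elastic spine} is an elastic graph
$G\subset\Sigma\setminus P$ onto which $\Sigma\setminus P$ deformation
retracts. The graph $G_n\coloneqq f^{-n}(G)$ covers~$G$ and inherits
lengths from it. Restricting the retraction gives a map
$\phi_G^n\co G_n\to G$.

\begin{theorem}[D.~Thurston {\cite[Theorem 1]{Thu20}}]\label{thm:main}
  For a branched self-cover $f$ of $(\Sigma,P)$ of hyperbolic type, the
  following are equivalent.
  \begin{enumerate}
  \item $f$ is equivalent to a rational map.
  \item $\Emb[\phi_G^n]<1$ for some elastic spine~$G$ and some $n>0$.
  \item For each elastic spine~$G$, we have $\Emb[\phi_G^n]<1$ for all
    sufficiently large~$n$.
  \end{enumerate}
\end{theorem}

Our proof has four ingredients. The first two give
$(1)\Rightarrow(3)$ and the last two give $(2)\Rightarrow(1)$.

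\medskip

The first ingredient replaces the supremum in~\eqref{eq:emb} by an
integral. Reparametrizing the edges of the target evens out
$\Fill_\psi$, so $\Emb[\psi]$ is at most a constant, depending only
on~$G$, times the Dirichlet energy $\int\abs{\psi'}^2$
(Lemma~\ref{lem:even}).

\medskip

The second ingredient is area. For a rational map, the Dirichlet energy
of $[\phi_G^n]$ is bounded by a multiple of the area of the $n$th preimage
of a fixed region. These preimages are disjoint, so their areas tend to
zero (Proposition~\ref{prop:decay}).

\medskip

The third ingredient is the main one. We measure embedding energy for
maps \emph{from a surface to a graph}. Let $S$ be the complement of
suitable disks around~$P$, and let $\psi\in[\phi_G^n]$ have
$\Emb(\psi)<1$. Given a map $S\to G$, lift it under~$f^n$, compose
with~$\psi$, and fill in the rest of~$S$ by a map chosen once and for all.
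Repeat this, pulling back the complex structure each time. The
successive energies satisfy
\[
  E_{k+1}\le\Emb(\psi)\,E_k+C,
\]
so they are bounded (Proposition~\ref{prop:bounded}).

\medskip

The fourth ingredient is classical. By a length-area argument, complex
structures that carry maps of bounded energy cannot escape to infinity
in Teichm\"uller space (Proposition~\ref{prop:compact}). A power of the
pull-back map decreases distances, and a fixed point follows.

\medskip

Apart from standard surface topology, real analysis, and uniformization,
we quote three textbook results: the Koebe distortion theorem,
Teichm\"uller's theorem, and the Alexander method. Each is stated where it
is needed.

\subsection{Prior work}
\label{sec:prior}

Theorem~\ref{thm:main} was announced in \cite{Thu16}, which introduced
the embedding energy. The proof in \cite{Thu20} converts graph maps into
conformal embeddings and back, by way of \emph{stretch factors}, which are
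suprema of ratios of extremal lengths. It rests on the main theorems of
two other papers: the equality of embedding energy and stretch factor for
graphs \cite{Thu19}, and the criterion of Kahn, Pilgrim, and D.~Thurston for
conformal embedding, together with its refinement for covers
\cite{KPT22}. It then needs estimates on thickened graphs, an approximation
by simple curves on train tracks, quasi-conformal surgery, and contraction
of the pull-back map. We keep only the last of these, and prove it in
Lemma~\ref{lem:contract}. The saving comes from never having to make a map
injective or extremal for an energy.

There is another known route to $(2)\Rightarrow(1)$. Condition~(2) rules
out annular obstructions \cite[Section~8.4]{Thu16}, after which one can
invoke W.~Thurston's theorem \cite{DH93}. The hard part of that theorem,
the analysis of a degenerating orbit, is not needed here.

Several of our tools are borrowed. The behavior of $\Emb$ under
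composition and covers is from \cite{Thu19,Thu20}; Lemma~\ref{lem:submult}
is the same computation with a surface as domain. Dirichlet energies of
maps from surfaces to graphs appear in \cite{Thu16}, though not in the
proof of the criterion. The area argument in Proposition~\ref{prop:decay}
is the usual proof that a Poincar\'e series converges at exponent~$2$, as in
Sullivan \cite{Sul83}. Proposition~\ref{prop:compact} adapts to punctured
spheres the properness of energy on Teichm\"uller space, due to Schoen--Yau
\cite{SY79} and Sacks--Uhlenbeck \cite{SU82}; see Goldman--Wentworth
\cite{GW07} for singular targets. The pull-back map and its contraction
are due to W.~Thurston \cite{DH93,BCT14}, and the fixed point argument is
Edelstein's \cite{Ede62}. Keeping the complex structure fixed on trapping
disks is familiar from the sub-hyperbolic theory \cite{ZJ09,CT11}. Graph
energies have also been related to the conformal dimension of limit spaces
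by Pilgrim and D.~Thurston \cite{PT21} and, using energies of Dirichlet
type, by Nekrashevych \cite{Nek26}. As far as we know, the construction in
Proposition~\ref{prop:bounded} and the resulting proof are new.

\subsection{Future directions}
\label{sec:future}

An extension of Theorem~\ref{thm:main} to maps with marked points in the
Julia set, using orbifold graphs, is proposed in
\cite[Section~1.2]{Thu20}. We do not pursue it here.

\begin{question}
  Can the argument of Sections~\ref{sec:iter} and~\ref{sec:teich} be
  carried out for orbifold graphs, with disks removed only around the
  marked points that fall into critical cycles?
\end{question}

\section{Spines and lifts}
\label{sec:spines}

From now on $f$ is a branched self-cover of hyperbolic type,
$X\coloneqq\Sigma\setminus P$, and $G\subset X$ is an elastic spine. We
write $m$ for the length of the shortest edge of~$G$. One notion keeps track
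of all the homotopy classes that we need.

\begin{definition}
  A continuous map $a\co Y\to Z$ between subsets of~$X$ is
  \emph{admissible} if it is homotopic in~$X$ to the inclusion of~$Y$.
\end{definition}

Compositions of admissible maps are admissible. Since $X$ deformation
retracts to~$G$, the admissible maps $Y\to G$ form exactly one homotopy
class. For $Y=G_n$ this class is $[\phi_G^n]$.

\begin{lemma}\label{lem:lift}
  Let $F$ be a branched self-cover of $(\Sigma,P)$. Every admissible map
  $a\co Y\to Z$ has a \emph{lift}: an admissible map
  $\wt a\co F^{-1}(Y)\to F^{-1}(Z)$ that sends each fiber $F^{-1}(y)$
  bijectively to $F^{-1}(a(y))$. If $b\co Y\to Z$ is homotopic to~$a$ rel
  $Y'\subset Y$, then $b$ has a lift homotopic to $\wt a$ rel $F^{-1}(Y')$.
\end{lemma}

\begin{proof}
  The map $F\co F^{-1}(X)\to X$ is a covering, and $F^{-1}(X)\subset X$.
  If $a_t$ is a homotopy from the inclusion to~$a$, lift $a_t\circ F$
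  starting from the inclusion of $F^{-1}(Y)$, and let $\wt a$ be the final
  map. On each fiber it is given by path lifting, so it is bijective
  there. For the last claim, go on to lift the homotopy from $a$ to~$b$.
\end{proof}

The numbers $\Emb[\phi_G^n]$ do not change if $f$ is replaced by
$f\circ h$ with $h$ isotopic to the identity rel~$P$. Indeed, lifting
isotopies gives $(f\circ h)^n=f^n\circ h_n$ with $h_n$ isotopic to the
identity rel~$P$, and $h_n$ is an admissible isometry between the two
versions of~$G_n$.

\begin{remark}
  In \cite{Thu20} the iterates are defined by fiber products. This gives
  the same objects. If $r\co X\to G$ is the retraction and $r_n$ is its
  lift under~$f^n$, then $(r_n,f^n)$ identifies $G_{n+1}$ with the fiber
  product of $f^n\co G_n\to G$ and $r\co G_1\to G$. The $n$th iterate
  becomes the admissible map $r\circ r_1\circ\dots\circ r_{n-1}$.
\end{remark}

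Both halves of the proof take place outside a set of trapping disks.

\begin{lemma}\label{lem:disks}
  Let $F$ be a branched self-cover of hyperbolic type that is holomorphic
  near~$P$ for some complex structure on~$\Sigma$. There is a union~$D$ of
  disjoint closed coordinate disks, one centered at each point of~$P$, such
  that $F$ is holomorphic near~$D$ and $F(D)\subset\Int D$. Consequently
  $S\coloneqq\Sigma\setminus\Int D$ satisfies $F^{-1}(S)\subset\Int S$.
\end{lemma}

\begin{proof}
  For $p\in P$, let $k(p)\ge0$ be least such that $F^{k(p)}(p)$ is
  critical. Choose a coordinate centered at each~$p$ and multiply it by
  $M^{k(p)}$. This divides each non-zero derivative $F'(p)$ by~$M$. For
  large~$M$ we get $\abs{F'(p)}<1$ for all $p\in P$, and disks of a small
  common radius will do.
\end{proof}

A map from a compact smooth surface to a graph is \emph{PL} if, for some
smooth triangulation, it sends each triangle affinely into an edge. Such a
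map is Lipschitz. By simplicial approximation, every continuous map is
homotopic to a PL map, and the homotopy can be taken rel boundary if the
boundary values are already PL.

\section{Dirichlet energy and area}
\label{sec:area}

The \emph{Dirichlet energy} of a Lipschitz map $\psi$ defined on an elastic
graph~$H$ is $\Dir(\psi)\coloneqq\int_H\abs{\psi'}^2$. If $\psi\co H\to G$ is
PL, then $\Fill_\psi$ is a step function, and changing variables on each
linear piece gives
\begin{equation}\label{eq:change}
  \int_H(g\circ\psi)\,\abs{\psi'}^2=\int_G g\cdot\Fill_\psi
\end{equation}
for every Borel function $g\ge0$ on~$G$. In particular
$\Dir(\psi)=\int_G\Fill_\psi$.

\begin{lemma}\label{lem:even}
  Every Lipschitz map $\psi\co H\to G$ from an elastic graph satisfies
  \[
    \Emb[\psi]\le\Dir(\psi)/m.
  \]
\end{lemma}

\begin{proof}
  On each edge of~$H$, replace $\psi$ by the shortest path homotopic to it
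  rel endpoints, run at constant speed. This makes $\psi$ PL and, by
  Cauchy--Schwarz, does not increase $\Dir(\psi)$.

  Fix $\eps>0$, and let $c_e$ be the harmonic mean of $\Fill_\psi+\eps$ over
  an edge~$e$ of~$G$. The step function $c_e/(\Fill_\psi+\eps)$ has integral
  $\alpha(e)$ over~$e$, so it is the derivative of a PL homeomorphism
  of~$e$ fixing the endpoints. Together these give a map
  $\theta\co G\to G$ homotopic to the identity. For all but finitely many
  $y\in e$,
  \[
    \Fill_{\theta\circ\psi}(\theta(y))=\theta'(y)\Fill_\psi(y)\le c_e
    \le\frac1{\alpha(e)}\int_e(\Fill_\psi+\eps)
    \le\frac{\Dir(\psi)}m+\eps,
  \]
  since the harmonic mean is at most the arithmetic mean. Let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:decay}
  If $f$ is holomorphic, then $\Emb[\phi_G^n]\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
  Identify each component of~$\Sigma$ with $\CCa$ so that $\infty$ is
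  marked. Then $X$ is a disjoint union of plane domains, and we use
  Euclidean lengths and areas. Take the compact surface $S\subset X$ from
  Lemma~\ref{lem:disks}, and put
  \[
    \Theta_n(z)\coloneqq\sum_{w\in f^{-n}(z)}\abs{(f^n)'(w)}^{-2},
    \qquad M_n\coloneqq\max_{z\in S}\Theta_n(z).
  \]

  We first show that $M_n\to0$. On a round disk in~$X$ we have
  $\Theta_n=\sum\abs{b'}^2$, summed over the inverse branches $b$ of~$f^n$,
  which are univalent and omit~$\infty$. The Koebe distortion theorem says
  that for such a function $\abs{b'}$ varies by at most a universal factor
  on the concentric disk of half the radius. Cover $S$ by finitely many of
  these smaller disks. It follows that on each component of~$S$ the
  function $\Theta_n$ varies by at most a factor independent of~$n$. The set
  $V\coloneqq S\setminus f^{-1}(S)$ contains a collar of $\bdy S$, so it has
  positive area in each component. Hence, with $C$ independent of~$n$,
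  \[
    M_n\le C\int_V\Theta_n=C\Area\bigl(f^{-n}(V)\bigr).
  \]
  The sets $f^{-n}(V)=f^{-n}(S)\setminus f^{-n-1}(S)$ are disjoint subsets
  of~$S$, so $M_n\to0$.

  Now fix admissible Lipschitz maps $a\co G\to S$ and $u\co S\to G$; these
  exist because $S$ and $G$ are both deformation retracts of~$X$. Let
  $a_n\co G_n\to f^{-n}(S)\subset S$ be a lift of~$a$ under~$f^n$. Then
  $u\circ a_n$ is admissible, so it lies in $[\phi_G^n]$. Differentiating
  $f^n\circ a_n=a\circ f^n$ and summing over fibers gives
  \[
    \Dir(a_n)=\int_G(\Theta_n\circ a)\,\abs{a'}^2\le M_n\Dir(a).
  \]
  By Lemma~\ref{lem:even},
  $\Emb[\phi_G^n]\le\Lip(u)^2\Dir(a)\,M_n/m$, which tends to~$0$.
\end{proof}

\section{Iteration and embedding energy on surfaces}
\label{sec:iter}

Let $R$ be a compact smooth surface with a smooth complex
structure~$\omega$, and let $u$ be a Lipschitz map from~$R$ to an elastic
graph. Over an open edge, $u$ is a real function, and we set
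$\abs{du}\coloneqq\abs{\nabla u}\,\abs{dz}$ in a local coordinate~$z$. Over
the vertices we set $\abs{du}\coloneqq0$. This is a conformal pseudo-metric,
defined almost everywhere, whose area form we write as $\abs{du}^2$. As for
any Lipschitz function, it vanishes almost everywhere on each level set
of~$u$. The next definition is modeled on Equation~\eqref{eq:change}.

\begin{definition}\label{def:emb-surf}
  For a Lipschitz map $u\co R\to G$, let $\Emb_\omega(u)$ be the least
  constant~$E$ such that
  \[
    \int_R(g\circ u)\,\abs{du}^2\le E\int_G g
  \]
  for all Borel functions $g\ge0$ on~$G$, or $\infty$ if there is none.
\end{definition}

If $u$ is PL, then $\Emb_\omega(u)$ is finite. Indeed, on a Euclidean
triangle~$T$ where $u$ is affine with slope~$s$, Fubini's theorem bounds the
left side by $s\operatorname{diam}(T)\int_G g$; and passing from the
Euclidean structure on~$T$ to~$\omega$ changes $\abs{du}^2$ by a bounded
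factor.

For the rest of this section, assume that $\Emb[\phi_G^n]<1$. Choose a
complex structure $\omega_0$ on~$\Sigma$, and use its smooth structure. The
identity map $(\Sigma,\omega_0)\to(\Sigma,(f^n)^*\omega_0)$ is isotopic
rel~$P$ to a diffeomorphism~$h$ that is holomorphic near~$P$. Then
$F\coloneqq f^n\circ h$ has hyperbolic type, is holomorphic near~$P$, and is
a local diffeomorphism away from its critical points. Take $D$ and~$S$
from Lemma~\ref{lem:disks}, and cut $S$ into the two compact subsurfaces
\[
  S_1\coloneqq F^{-1}(S),\qquad
  W\coloneqq S\setminus\Int S_1\subset F^{-1}(D).
\]
By assumption there is an admissible PL map $\psi\co F^{-1}(G)\to G$ with
$\lambda\coloneqq\Emb(\psi)<1$.

Let $\omega_k\coloneqq(F^k)^*\omega_0$. Since $F$ maps $D$ holomorphically
into itself, induction gives
\begin{equation}\label{eq:frozen}
  \omega_k=\omega_0\ \text{ on }D,\qquad
  \omega_{k+1}=\omega_1\ \text{ on }F^{-1}(D)\qquad(k\ge0).
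\end{equation}
All the $\omega_k$ are smooth, because $\omega_1$ is smooth and the critical
points of~$F$ lie in the interior of $F^{-1}(D)$.

\begin{lemma}\label{lem:submult}
  Let $u\co S\to G$ be admissible and Lipschitz, and let
  $\wt u\co S_1\to F^{-1}(G)$ be a lift. Then
  \[
    \Emb_{\omega_{k+1}}(\psi\circ\wt u)\le\lambda\Emb_{\omega_k}(u)
  \]
  whenever $\Emb_{\omega_k}(u)$ is finite.
\end{lemma}

\begin{proof}
  Given $g\ge0$ on~$G$, put
  $g_1(y)\coloneqq\sum_{x\in F^{-1}(y)}g(\psi(x))\abs{\psi'(x)}^2$, taking
  $\psi'=0$ at the finitely many vertices and break points. The covering
  $F\co(S_1,\omega_{k+1})\to(S,\omega_k)$ is conformal, so
  $\abs{d\wt u}=F^*\abs{du}$. Since $\wt u$ is bijective on fibers, the chain
  rule gives
  \[
    \int_{S_1}(g\circ\psi\circ\wt u)\,\abs{d(\psi\circ\wt u)}^2
    =\int_S(g_1\circ u)\,\abs{du}^2
    \le\Emb_{\omega_k}(u)\int_G g_1.
  \]
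  By Equation~\eqref{eq:change},
  $\int_G g_1=\int_{F^{-1}(G)}(g\circ\psi)\abs{\psi'}^2\le\lambda\int_G g$.
\end{proof}

\begin{proposition}\label{prop:bounded}
  There are admissible Lipschitz maps $u_k\co S\to G$, for $k\ge0$, that all
  agree on $\bdy S$ and satisfy $\sup_k\Emb_{\omega_k}(u_k)<\infty$.
\end{proposition}

\begin{proof}
  Choose an admissible PL map $u_0\co S\to G$ and a lift $\wt u_0$. The PL
  map $\psi\circ\wt u_0\co S_1\to G$ is admissible, hence homotopic to
  $u_0|_{S_1}$. Since $S_1$ is disjoint from $\bdy S$, the homotopy
  extension property gives a map $u_1\co S\to G$ that is homotopic to~$u_0$
  rel $\bdy S$ and equals $\psi\circ\wt u_0$ on~$S_1$. After a homotopy
  on~$W$ rel $\bdy W$, we may assume that $u_1|_W$ is PL. Then
  $C\coloneqq\Emb_{\omega_1}(u_1|_W)$ is finite.

  Suppose that $u_k$ is Lipschitz and homotopic to $u_0$ rel $\bdy S$. By
  Lemma~\ref{lem:lift} it has a lift $\wt u_k$ homotopic to $\wt u_0$ rel
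  $\bdy S_1$. Define
  \[
    u_{k+1}\coloneqq
    \begin{cases}
      \psi\circ\wt u_k&\text{on }S_1,\\
      u_1&\text{on }W.
    \end{cases}
  \]
  (For $k=0$ this is the map we already have.) The two formulas agree on
  $\bdy S_1$, so $u_{k+1}$ is Lipschitz. It is homotopic to $u_1$ rel~$W$,
  and therefore to $u_0$ rel $\bdy S$, so the construction continues.

  By~\eqref{eq:frozen}, neither the map $u_{k+1}$ nor the structure
  $\omega_{k+1}$ depends on~$k$ over~$W$. Adding the integrals over $S_1$
  and~$W$ and using Lemma~\ref{lem:submult}, we get
  \[
    \Emb_{\omega_{k+1}}(u_{k+1})\le\lambda\Emb_{\omega_k}(u_k)+C.
  \]
  Hence $\Emb_{\omega_k}(u_k)\le\Emb_{\omega_0}(u_0)+C/(1-\lambda)$ for
  all~$k$.
\end{proof}

\section{The pull-back map}
\label{sec:teich}

\subsection{General theory}

The Teichm\"uller space $\cT$ is the set of complex structures on the
oriented surface~$\Sigma$ up to isotopy rel~$P$. Its metric is
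$d([\omega],[\omega'])=\frac12\log K$, where $K$ is the least dilatation of
a quasi-conformal map $(\Sigma,\omega)\to(\Sigma,\omega')$ isotopic to the
identity rel~$P$. Thus $\cT$ is the product of the Teichm\"uller spaces of
the components, with the maximum metric. A component with at most three
marked points contributes a single point.

Isotopies rel~$P$ lift under~$f$ to isotopies rel $f^{-1}(P)\supset P$, so
$\sigma[\omega]\coloneqq[f^*\omega]$ defines a map $\sigma\co\cT\to\cT$. By
definition, $\sigma$ has a fixed point exactly when $f$ is equivalent to a
rational map. The structures of Section~\ref{sec:iter} satisfy
$[\omega_k]=\sigma^{nk}[\omega_0]$.

We use two standard facts about a sphere with at least four marked points.
A simple closed curve avoiding the marked points is \emph{essential} if it
has at least two of them on each side.

\begin{citethm}[Teichm\"uller; see \cite{Hub06} or {\cite[Chapter 11]{FM12}}]
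  \label{thm:teich}
  Each isotopy class of orientation-preserving homeomorphisms between two
  marked Riemann spheres contains a unique quasi-conformal map of least
  dilatation~$K$. If $K>1$, its Beltrami coefficient is
  $\frac{K-1}{K+1}\,\bar q/\abs q$, where $q\ne0$ is a meromorphic quadratic
  differential whose poles are simple and lie at marked points.
\end{citethm}

\begin{citethm}[Alexander method; see {\cite[Section 2.3]{FM12}}]
  \label{thm:alexander}
  There are essential simple closed curves $\gamma_1,\dots,\gamma_s$ such
  that only finitely many mapping classes fix the homotopy class of
  every~$\gamma_i$. (Any filling collection will do.)
\end{citethm}

\subsection{Compactness}

In this subsection we keep the assumption $\Emb[\phi_G^n]<1$ and the
notation of Section~\ref{sec:iter}. For a closed curve $\gamma$ in~$X$, let
$\ell(\gamma)$ be the length of the shortest loop in~$G$ freely homotopic to
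it. Essential curves have $\ell(\gamma)\ge m$. Since $G$ is a finite graph,
only finitely many homotopy classes have $\ell$ below any given bound.

\begin{lemma}\label{lem:annuli}
  There is a constant~$B$ such that, for every~$k$ and every open annulus
  $A\subset X$ of finite modulus with essential core curve~$\gamma$,
  \[
    \modulus_{\omega_k}(A)\cdot\ell(\gamma)^2\le B.
  \]
\end{lemma}

\begin{proof}
  Scale the coordinate~$z$ on each disk of~$D$ so that the disk is
  $\{\abs z\le1\}$. Let $L$ be a Lipschitz constant, with respect to
  $\abs{dz}$, for the common boundary values of the~$u_k$. Put
  \[
    \rho_k\coloneqq\abs{du_k}\ \text{ on }S,\qquad
    \rho_k\coloneqq2\pi L\,\abs{dz}\ \text{ on }\Int D.
  \]
  By~\eqref{eq:frozen}, this is a conformal pseudo-metric for~$\omega_k$. By
  Proposition~\ref{prop:bounded}, with $g=1$ in
  Definition~\ref{def:emb-surf}, its area has a bound~$B$ independent
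  of~$k$.

  Let $\beta$ be a simple arc that crosses one of the disks and misses its
  center. Of the two pieces that it cuts off, one misses the center, so
  $\beta$ is homotopic in the punctured disk, rel endpoints, to an
  arc~$\beta'$ of the boundary circle. Their Euclidean lengths satisfy
  $\abs{\beta'}\le2\pi\abs\beta$. Indeed, if $\beta$ stays in
  $\{\abs z\ge\frac12\}$, radial projection gives
  $\abs{\beta'}\le2\abs\beta$; otherwise $\abs\beta\ge1$, while
  $\abs{\beta'}\le2\pi$.

  Identify $(A,\omega_k)$ with $(\RR/\ZZ)\times(0,M)$, where $M$ is the
  modulus. By Sard's theorem, the circle $\gamma_t$ at height~$t$ is
  transverse to $\bdy S$ for almost every~$t$. Being essential, it is not
  contained in~$D$, so it meets $D$ in finitely many arcs~$\beta$ as above.
  Replace each $\beta$ by~$\beta'$ and apply~$u_k$. The result is a loop
  in~$G$ homotopic to~$\gamma$, so $\ell(\gamma)\le\int_{\gamma_t}\rho_k$ for
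  almost every~$t$. By Cauchy--Schwarz,
  \[
    M\,\ell(\gamma)^2\le\int_0^M\Bigl(\int_{\gamma_t}\rho_k\Bigr)^2dt
    \le\int_A\rho_k^2\le B.\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:compact}
  Every subsequence of $([\omega_k])$ has a further subsequence that
  converges in~$\cT$.
\end{proposition}

\begin{proof}
  We use only Lemma~\ref{lem:annuli}, and may treat one component at a time.
  So let $\Sigma$ be a sphere with $\abs P\ge4$. Let
  $h_k\co(\Sigma,\omega_k)\to\CCa$ be the conformal map sending three chosen
  points of~$P$ to $0,1,\infty$. Pass to a subsequence along which $h_k|_P$
  converges to a map $\iota\co P\to\CCa$.

  First, the marked points do not collide. Suppose that two of them have the
  same limit~$x$. At least two of the three chosen points have other
  limits. Fix a small $\delta>0$. For each $\eps\in(0,\delta)$ and all
  large~$k$, the round annulus about~$x$ with radii $\eps$ and~$\delta$ pulls
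  back under~$h_k$ to an annulus in~$X$ with essential core. Its modulus is
  then at most $B/m^2$, which is false for small~$\eps$. So $\iota$ is
  injective. Put $Q\coloneqq\iota(P)$.

  Second, the markings do not drift. Choose diffeomorphisms $t_k$ of~$\CCa$
  that tend to the identity in~$C^1$ and satisfy $t_k\circ\iota=h_k|_P$. The
  maps
  \[
    g_k\coloneqq h_k^{-1}\circ t_k\co(\CCa,Q)\to(\Sigma,P)
  \]
  are $K_k$-quasi-conformal with respect to~$\omega_k$, with $K_k\to1$. Take
  curves $\gamma_i\subset\CCa\setminus Q$ as in Theorem~\ref{thm:alexander},
  and annular neighborhoods $A_i\subset\CCa\setminus Q$. Since
  $\modulus_{\omega_k}(g_k(A_i))\ge\modulus(A_i)/K_k$,
  Lemma~\ref{lem:annuli} bounds $\ell(g_k(\gamma_i))$ independently of~$k$.
  Thus the curves $g_k(\gamma_i)$ lie in finitely many homotopy classes, and
  by Theorem~\ref{thm:alexander} the maps $g_k$ lie in finitely many isotopy
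  classes rel~$Q$. Along a further subsequence they are all isotopic to one
  map~$g$. If $\omega$ is the complex structure that makes $g$ conformal, the
  maps $g_k\circ g^{-1}$ show that
  $d([\omega],[\omega_k])\le\frac12\log K_k\to0$.
\end{proof}

\subsection{Contraction}

Periodic critical points make the usual contraction argument very short.

\begin{lemma}\label{lem:contract}
  For all large~$N$, we have $d(\sigma^N\tau,\sigma^N\tau')<d(\tau,\tau')$
  whenever $\tau\ne\tau'$.
\end{lemma}

\begin{proof}
  Every point of~$P$ falls into a critical cycle. So for large~$N$, the local
  degree of~$f^N$ at every point of~$P$ is at least $\abs P$.

  Let $\Sigma'$ be a component and $\Sigma''\coloneqq f^N(\Sigma')$. The
  $\Sigma'$-coordinate of $\sigma^N\tau$ depends only on the
  $\Sigma''$-coordinate of~$\tau$, and it suffices to show that this map
  between factors strictly decreases non-zero distances. We may assume that
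  both components have at least four marked points. Take the extremal map
  between two distinct points of the $\Sigma''$-factor, with dilatation
  $K>1$ and quadratic differential~$q$. It lifts to a map between the
  pulled-back structures on~$\Sigma'$ that is isotopic to the identity
  rel~$P$ and has Beltrami coefficient
  $\frac{K-1}{K+1}\,\bar q_1/\abs{q_1}$, where $q_1\coloneqq(f^N)^*q$. So the
  distance does not increase.

  If the distance is preserved, the lift is extremal. By
  Theorem~\ref{thm:teich}, $\bar q_1/\abs{q_1}=\bar q_2/\abs{q_2}$ almost
  everywhere for some~$q_2$ whose poles are simple and lie in~$P$. The
  meromorphic function $q_1/q_2$ is then positive almost everywhere, hence
  constant. A quadratic differential on a sphere has four more poles than
  zeros, so $q_1$ has at most $\abs P-4$ zeros, counted with multiplicity.
  But at a point $p\in P\cap\Sigma'$,
  \[
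    \operatorname{ord}_p q_1
    =\deg_p(f^N)\cdot\bigl(\operatorname{ord}_{f^N(p)}q+2\bigr)-2
    \ge\abs P-2,
  \]
  a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:decay}, together with the invariance of
$\Emb[\phi_G^n]$ noted in Section~\ref{sec:spines}, shows that (1)
implies~(3). Since elastic spines exist, (3) implies~(2).

Assume~(2), and construct the $\omega_k$ as in Section~\ref{sec:iter}. Let
$N$ be a multiple of~$n$ for which Lemma~\ref{lem:contract} holds. Put
$T\coloneqq\sigma^N$ and $\tau_j\coloneqq T^j[\omega_0]=[\omega_{jN/n}]$. By
Proposition~\ref{prop:compact}, a subsequence of $(\tau_j)$ converges to
some $\tau\in\cT$. The distances $d(\tau_j,\tau_{j+1})$ are non-increasing,
so they have a limit~$\delta$. Since $T$ is continuous,
\[
  d(\tau,T\tau)=\delta=d(T\tau,T^2\tau).
\]
By Lemma~\ref{lem:contract} this forces $T\tau=\tau$, and $T$ has no other
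fixed point. As $\sigma$ commutes with~$T$, the point $\sigma\tau$ is also
fixed by~$T$. Hence $\sigma\tau=\tau$, which is~(1). \qed

\begin{remark}
  The decay in Proposition~\ref{prop:decay} is exponential, since the chain
  rule and the inclusion $f^{-n}(S)\subset S$ give $M_{n+k}\le M_nM_k$. So
  the conditions of Theorem~\ref{thm:main} are also equivalent to
  $\limsup_n\Emb[\phi_G^n]^{1/n}<1$. The two extra conditions listed in
  \cite[Theorem~$1'$]{Thu20} are the translations of this inequality into
  stretch factors for graphs and for surfaces. Those translations are steps
  of the original proof, which we neither use nor reprove.
\end{remark}

\end{document}
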